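\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainlemma}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tl}{\trianglelefteq^{*}}
\newcommand{\Tfeq}{T_{\mathrm{feq}}}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{Continuum many non-simple classes in the interpretability order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C45, 03C50, 03C55}

\begin{abstract}
We study the interpretability order between its minimum non-simple class and its maximum class. Assuming that $2^{\kappa}=\kappa^{+}$ for arbitrarily large regular $\kappa$, we embed $(\mathcal{P}(\omega),\subseteq)$ into the interpretability order on the countable non-simple NSOP$_1$ theories. These theories therefore fall into continuum many classes, and $\Tfeq$ is not maximal among them. Previously only two classes of non-simple theories were known, even under GCH. The proof adapts the tree of automorphisms used by Kaplan, Ramsey and Shelah to build exactly saturated models in pseudo-elementary classes.
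\end{abstract}

\maketitle

\section{Introduction}

One way to compare two theories is to ask whether saturating one of them forces saturation of the other. Keisler's order asks this about regular ultrapowers. Shelah's \emph{interpretability order} $\tl$ \cite{Sh96} asks it about the models of a third theory which interprets both. These orders give outside characterizations of known dividing lines, and they have also revealed distinctions that the known dividing lines miss: Keisler's order has continuum many classes of simple theories \cite{MS21}. In this paper we show that, under instances of GCH, the interpretability order is equally rich just beyond simplicity.

For non-simple theories, earlier work has located the two ends of the order. At the bottom, Malliaris and Shelah \cite{MS19} showed that the theory $\Tfeq$ of parametrized equivalence relations is $\tl$-minimum among the non-simple theories; see also \cite{Ul18b}. At the top, they showed that SOP$_2$ theories are maximal \cite{MS17}, and the converse holds under instances of GCH by work of D\v{z}amonja, Shelah and Usvyatsov \cite{DS04,SU08}. It is now known that SOP$_1$, SOP$_2$ and SOP$_3$ coincide \cite{Mu26,Ch26}. What lies between the two ends is thus the class of non-simple NSOP$_1$ theories. As far as we know, no two of these have been separated, under any set-theoretic hypothesis. This left open whether there are just two non-simple classes, that of $\Tfeq$ and the maximal one.

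We prove that there are continuum many, provided that $2^{\kappa}=\kappa^{+}$ for arbitrarily large regular $\kappa$. More precisely, we define a non-simple NSOP$_1$ theory $T_P$ for each nonempty $P\subseteq\omega$, and show that $T_P\tl T_Q$ if and only if $P\subseteq Q$. We do not remove the set-theoretic hypothesis. Doing so would in particular remove GCH from the known proofs that some non-simple theory is not maximal.

The theories are easy to describe. Consider a partial Steiner system whose blocks have $k$ points, any $t$ of which determine the block, together with a generic family of subsets which contain no block. A saturated model must cover every small block-free set by a member of the family. We show that, for suitably spaced pairs $(k,t)$, no expansion of the language reduces one of these covering problems to the others. Related generic incidence structures were studied in \cite{CK19,BC20}.

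Our method comes from the work of Kaplan, Ramsey and Shelah on PC-exact saturation \cite[Main Lemma 4.3]{KRS}. They must realize a type of a simple reduct while keeping a club of sequences indiscernible in an arbitrary expansion. Given finitely many levels, they spread the type along a tree of automorphic copies, realize all the copies at once by the independence theorem, and use Ramsey's theorem to select a branch which preserves indiscernibility. We follow this scheme, with hypergraphs in place of sequences. Two further ideas are borrowed: omitting a type of size $\kappa$ along a chain of length $\kappa^{+}$, as in \cite{DS04}, and using indiscernibles indexed by a Ramsey class to separate theories, as in \cite{MS19}. The new difficulty is that, without simplicity, the copies of a type need not be consistent with one another. We must make them independent, although Ramsey arguments tend to make them overlap. For this reason we preserve an ideal of formulas instead of a fixed indiscernible family, and we build a new family at each step.

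In Section \ref{sec:theories}, we define the theories $T_P$ and describe their types. In Section \ref{sec:arrays}, we introduce the ideals and use them to construct trees of copies of a model. The main point is that the copies can be made disjoint (Lemma \ref{lem:disjoint}), and that then only one kind of block can cross between them (Lemma \ref{lem:cross}).

In Section \ref{sec:main}, we show how to realize a type of $T_P$ while preserving the ideal; this is Main Lemma \ref{lem:main}. Iterating gives the separation in Theorem \ref{thm:main} and the embedding of $\mathcal{P}(\omega)$ in Corollary \ref{cor:embedding}. Section \ref{sec:final} lists some questions.

\section{Preliminaries}

\subsection{The interpretability order}

All theories compared below are complete and countable.

\begin{defn}
Let $\lambda$ be an infinite cardinal and let $\sigma$ be $1$ or an infinite cardinal. Every model counts as $1$-saturated.
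\begin{enumerate}
\item Write $T_0\tl_{\lambda,\sigma}T_1$ if there is a countable theory $T_*$ interpreting $T_0$ and $T_1$ such that, for every $\sigma$-saturated $M\models T_*$, if the model of $T_1$ interpreted in $M$ is $\lambda$-saturated, then so is the model of $T_0$.
\item Write $T_0\tl_{\sigma}T_1$ if $T_0\tl_{\lambda,\sigma}T_1$ for all sufficiently large regular $\lambda$. Write $\tl$ for $\tl_1$.
\end{enumerate}
\end{defn}

This is the convention of \cite{MS19}. In \cite{Ul18a} the relation is required at all successor cardinals $\lambda$, which only makes separations easier. The following results are needed for the corollaries, but not for Theorem \ref{thm:main}.

\begin{fact}\label{fact:known}
Let $T$ be a theory.
\begin{enumerate}
\item \cite{MS19} If $T$ is not simple, then $\Tfeq\tl T$.
\item \cite{MS17} If $T$ has SOP$_2$, then $T'\tl T$ for every $T'$.
\item \cite{Mu26} $T$ has SOP$_1$ if and only if it has SOP$_2$.
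\end{enumerate}
\end{fact}

\subsection{Ramsey classes}

In this subsection, structures may have relations and set-valued functions, and substructures are subsets closed under the functions. The \emph{free amalgam} of $B_1$ and $B_2$ over a common substructure $A$ is their disjoint union over $A$. On tuples meeting both $B_1\setminus A$ and $B_2\setminus A$, no relation holds and every function has empty value. A \emph{free amalgamation class} is a hereditary class of finite structures which has the joint embedding property and is closed under free amalgams.

\begin{fact}\cite[Theorem 1.3]{EHN}\label{fact:EHN}
The class of all linearly ordered members of a free amalgamation class is a Ramsey class. That is, for all $A,B$ in it and $c<\omega$, there is $B'$ in it such that every $c$-coloring of the copies of $A$ in $B'$ is constant on the copies of $A$ in some copy of $B$.
\end{fact}

\section{Generic Steiner systems with block-free sets}\label{sec:theories}

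\subsection{Description of the theories}

Put $t_n=n+2$ and $k_n=2\cdot(n+2)!$. We will use only that $t_n\geq2$ is strictly increasing and that
\begin{equation}\label{eq:numbers}
k_n\geq 2t_n,\qquad\qquad k_n\geq k_mt_n\quad\text{for }m<n.
\end{equation}
For $P\subseteq\omega$, let $L_P$ have a $k_n$-ary relation $E_n$ and a binary relation $R_n$ for each $n\in P$. A tuple in $E_n$ is an \emph{$n$-block}. Coordinates of blocks are always counted with multiplicity.

\begin{defn}
Let $\K_P$ be the class of $L_P$-structures such that for all $n\in P$:
\begin{enumerate}[label=(K\arabic*)]
\item Two $n$-blocks which agree in $t_n$ positions are equal.
\item There is no element $e$ and $n$-block $\bar b$ such that $R_n(e,b_j)$ holds for all $j$.
\end{enumerate}
A subset $A$ of $B\in\K_P$ is \emph{closed}, written $A\leq B$, if every $n$-block with at least $t_n$ coordinates in $A$ lies in $A$.
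\end{defn}

The relation $\leq$ is transitive and the empty set is closed. By (K1), elementary substructures are closed, and the closure of a set $A$ has size at most $|A|+\aleph_0$.

\begin{defn}
The theory $T_P$ consists of (K1), (K2) and the following axiom for each finite $P_0\subseteq P$ and each finite $A\leq B\in\K_{P_0}$. Every $L_{P_0}$-embedding of $A$ extends to an $L_{P_0}$-embedding $f$ of $B$ such that
\begin{itemize}
\item[$(\star)$] for $n\in P_0$, every $n$-block with at least $t_n$ coordinates in $f(B)$, at least one of them in $f(B\setminus A)$, lies in $f(B)$.
\end{itemize}
\end{defn}

\subsection{Properties of $T_P$}

\begin{lem}\label{lem:theory}
Let $P\subseteq\omega$.
\begin{enumerate}
\item Every member of $\K_P$ is a closed subset of a model of $T_P$.
\item Suppose $N\models T_P$ is $\lambda$-saturated, $\lambda>\aleph_0$, $A\leq N$, $A\leq B\in\K_P$ and $|B|<\lambda$. Then $B$ embeds over $A$ onto a closed subset of $N$.
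\item Isomorphisms between closed subsets of models of $T_P$ are elementary. Hence $T_P$ is complete, and it is a reduct of $T_Q$ whenever $P\subseteq Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $N,B\in\K_P$ induce the same structure on $A=N\cap B$, and $A\leq B$. Consider $N\cup B$ with no further relations. An $n$-block which is not in $N$ has fewer than $t_n$ coordinates in $N$. So $N$ is closed in the union and (K1) holds. Suppose $e,\bar b$ violate (K2). If $\bar b$ lies in $A$, then $e,\bar b$ lie on one side. Otherwise some coordinate of $\bar b$ lies on just one side, and that side contains both $\bar b$ and $e$. Both cases are impossible, so $N\cup B\in\K_P$.

Given an instance of an axiom in $N$, expand $B$ to $L_P$ by adding only the relations which hold on $A$, and form this union. Then $(\star)$ holds, and it persists in every extension in which the union is closed. A chain of such extensions gives a model.

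(2) Take the quantifier-free diagram of $B$ over $A$. Consider each assignment of elements of $B$, not all in $A$, to $t_n$ positions. If it is not part of an $n$-block of $B$, add the statement that it is not part of any $n$-block. A finite part of this type mentions a finite $P_0\subseteq P$ and a finite $B_0\subseteq B$, and is realized by the axiom for $A\cap B_0\leq B_0$. So the type is realized in $N$. Its realization is closed, by $A\leq N$ and (K1).

(3) Pass to saturated elementary extensions and use (2) to go back and forth between closed sets. For the last assertion, the axioms of $T_P$ are among those of $T_Q$.
\end{proof}

\begin{lem}\label{lem:TP2}
If $P\neq\emptyset$, then $T_P$ has TP$_2$, so it is not simple.
\end{lem}

\begin{proof}
Fix $n\in P$, let $k=k_n$ and $t=t_n$, and write $u^{(j)}$ for $u$ repeated $j$ times. Let $\varphi(x;a,b)$ be
\[
\exists y\exists z\,\big[E_n(x,a^{(t-1)},y^{(k-t)})\wedge E_n(y^{(t)},b,z^{(k-t-1)})\big].
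\]
By (K1), $x$ and $a$ determine $y$, and $y$ determines $b$. Take a closed set $A$ of distinct elements $a_i,b_{ij}$ $(i,j<\omega)$ with no relations. Then each row $\{\varphi(x;a_i,b_{ij}):j<\omega\}$ is $2$-inconsistent. Given $\eta:\omega\to\omega$, add to $A$ new elements $x,y_i,z_i$ and the two blocks witnessing $\varphi(x;a_i,b_{i\eta(i)})$ for each $i$. Any two of these blocks agree in at most one position, and each has fewer than $t$ coordinates in $A$. By Lemma \ref{lem:theory}(2), the path is consistent.
\end{proof}

\section{Trees of copies of a model}\label{sec:arrays}

For the rest of the construction, fix $P\subseteq\omega$, a number $m\notin P$ and a regular uncountable cardinal $\kappa$. Write $k=k_m$ and $t=t_m$. Fix also a countable complete theory $T_*$ which interprets $T_P$ and $T_{\{m\}}$, with monster model $\C$. Adding sorts and then Skolem functions, we assume that both interpreted structures live on definable sets of elements and that $T_*$ has Skolem functions. For $M\preceq\C$, let $M^{\circ}$ be the model of $T_P$ interpreted in $M$. Let $H$ and $R$ be the formulas which define $E_m$ and $R_m$ in the interpretation of $T_{\{m\}}$.

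The aim of this section is to produce trees of copies of a model which are crossed by many $H$-tuples, but by no block of $\C^{\circ}$.

\subsection{Sparse hypergraphs and diagrams}

A \emph{hypergraph} is a finite set $G$ with a family of $k$-element subsets, called \emph{edges}, any two of which share fewer than $t$ points. A subset is \emph{closed} if it contains each edge that it meets in at least $t$ points. So all sets of size less than $t$ are closed.

\begin{defn}
A hypergraph is \emph{sparse} if every set $S$ of at least two points which is not contained in an edge is covered by two closed sets, neither of which contains $S$.
\end{defn}

A single edge is sparse, and so is a hypergraph with no edges.

\begin{lem}\label{lem:sparse}
\begin{enumerate}
\item Closed subsets of sparse hypergraphs are sparse. So are free amalgams of two sparse hypergraphs over a common closed subset.
\item Let $G$ be sparse and $n\neq m$. Suppose $\pi:\{1,\dots,k_n\}\to G\cup\{*\}$ takes at least two values in $G$. Then there is a closed $X\subseteq G$ such that $t_n\leq|\pi^{-1}(X\cup\{*\})|<k_n$.
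\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X\subseteq G$ be closed, and let $S\subseteq X$ have at least two points and lie in no edge of $X$. If $S$ lies in no edge of $G$, intersect the two given closed sets with $X$. Otherwise $|S|<t$, and any partition of $S$ into two nonempty sets will do.

In a free amalgam both sides are closed. If $S$ lies in neither side, use the two sides. If it lies in one side, use the sparseness of that side.

(2) Let $S$ be the set of values of $\pi$ in $G$. If $S$ lies in no edge, one of the two closed sets given by sparseness works, since $k_n\geq2t_n$. So assume $|S|\leq k$.

If $n>m$, some $s\in S$ has $|\pi^{-1}\{s,*\}|\geq k_n/k\geq t_n$ by \eqref{eq:numbers}, and we take $X=\{s\}$. If $n<m$, choose $s\in S$ with at most $k_n/2$ preimages, and choose $t_n$ positions which are not mapped to $s$. Their images in $G$ form a set $X$ of size at most $t_n<t$, which is closed and omits $s$.
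\end{proof}

In a tree, we write $\sqsubseteq$ for the tree order, $\wedge$ for the meet, $o$ for the root and $|z|$ for the level of $z$, with $|o|=0$. The \emph{branch} of $z$ is $\{z':z'\sqsubseteq z\}$.

\begin{defn}
A \emph{diagram of height $r$} is a finite tree, all of whose nodes have level at most $r$, together with:
\begin{enumerate}
\item a sparse hypergraph on the children of each node;
\item a set of $k$-tuples of nodes, called \emph{links}, any two of which share fewer than $t$ nodes, such that each link $(z_1,\dots,z_k)$ \emph{lies over} some edge $\{u_1,\dots,u_k\}$, meaning that $u_j\sqsubseteq z_j$ for all $j$;
\item a linear order on each level.
\end{enumerate}
A subset is \emph{closed} if it contains $o$, is downward closed, and contains each edge or link that it meets in at least $t$ nodes. Embeddings of diagrams are required to have closed image.
\end{defn}

A branch meets each edge or link in at most one node, so branches are closed. By Lemma \ref{lem:sparse}(1), closed subsets of diagrams are diagrams. So are free amalgams over closed subsets, with the orders extended in any way, and both sides are closed in the amalgam. Thus the diagrams of height $r$ have a Fra\"{\i}ss\'e limit $\D_r$, in which finite sets have finite closures. Its nodes of level $r$ are \emph{leaves}, and every node lies below a leaf. When we amalgamate a finite closed $A\subseteq\D_r$ with another diagram, we embed the result back into $\D_r$ over $A$.

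Let $(b_z)_{z\in\D_r}$ be a family of possibly infinite tuples from $\C$, whose index sets depend only on the level. It is \emph{indiscernible over $X$} if, for every finite closed $A$ and embedding $g:A\to\D_r$, the tuples $(b_z)_{z\in A}$ and $(b_{g(z)})_{z\in A}$ have the same type over $X$.

\begin{lem}\label{lem:extract}
Given a family $(b_z)_{z\in\D_r}$ and a small set $X$, there is a family $(b'_z)_{z\in\D_r}$ which is indiscernible over $X$ and has the following property. For finite closed $A$, any formula over $X$ which holds of $(b_{g(z)})_{z\in A}$ for every embedding $g$ holds of $(b'_z)_{z\in A}$.
\end{lem}

\begin{proof}
Delete the root, forget the orders and name the levels by predicates. Add functions sending a node to its parent, and sending $t$ distinct nodes to the edge, respectively the link, containing them. The result is a free amalgamation class whose substructures correspond to closed sets, so Fact \ref{fact:EHN} applies. The orderings in which lower levels come first still form a Ramsey class, since reordering a Ramsey witness by level preserves all embeddings of such orderings. Hence the diagrams of height $r$ form a Ramsey class. The lemma follows by compactness, as for ordinary indiscernible sequences (see \cite{Sc15}).
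\end{proof}

\subsection{Approximations}

A \emph{pattern} $\Pi$ on a finite tuple of variables $\bar y$ consists of a sparse hypergraph $G$, disjoint copies $\bar y^{u}$ of $\bar y$ for $u\in G$, and a set $\mathcal B$ of $k$-tuples of these variables. We require that each member of $\mathcal B$ takes one variable from each $\bar y^{u}$ as $u$ ranges over some edge, and that any two members share fewer than $t$ variables. For a formula $\theta(\bar y)$, put
\[
\theta^{\Pi}=\bigwedge_{u\in G}\theta(\bar y^{u})\wedge\bigwedge_{\bar b\in\mathcal B}H(\bar b).
\]

\begin{defn}
An \emph{approximation} is a triple $(M,\bar v,\J)$ as follows. The model $M\prec\C$ has size $\kappa$, and $\bar v=\langle v_\alpha:\alpha<\kappa\rangle$ is a sequence of distinct elements of $M$. The set $\J$ is a proper ideal of formulas over $M$ in the variables $y_0,y_1,\dots$, taken up to equivalence, and it is invariant under permutations of the variables. Formulas over $M$ which are not in $\J$ are called \emph{wide}, and we require:
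\begin{enumerate}[label=(W\arabic*)]
\item If $\theta(\bar y)$ is wide and $\Pi$ is a pattern on $\bar y$, then $\theta^{\Pi}$ is wide.
\item If $\theta(y,\bar y)\in\J$, then $\theta(v_\alpha,\bar y)\in\J$ for a club of $\alpha<\kappa$.
\end{enumerate}
An approximation $(M',\bar v,\J')$ \emph{extends} $(M,\bar v,\J)$ if $M\preceq M'$ and $\J\subseteq\J'$.
\end{defn}

Both conditions say that membership of one formula in $\J$ implies membership of others. So the union of an increasing chain of approximations of length less than $\kappa^{+}$ is an approximation. Note also that wide formulas are consistent, and that sentences in $\J$ are false.

\begin{lem}\label{lem:omit}
If $(M,\bar v,\J)$ is an approximation, then no $e\in M$ satisfies $R(e,v_\alpha)$ for all $\alpha<\kappa$.
\end{lem}

\begin{proof}
Otherwise $R(e,y)$ is wide by (W2). Applying (W1) to a single edge gives an $H$-tuple inside $R(e,\C)$, contradicting (K2).
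\end{proof}

\subsection{Arrays}

Fix an approximation $(M,\bar v,\J)$ and a filtration $\langle M_\alpha:\alpha<\kappa\rangle$ of $M$, that is, a continuous increasing sequence of sets of size less than $\kappa$ with union $M$. By (W2) and diagonal intersection, there is a club $C_0\subseteq\kappa$ such that for $\alpha\in C_0$:
\begin{itemize}
\item $v_\beta\in M_\alpha$ if and only if $\beta<\alpha$;
\item $\theta(v_\alpha,\bar y)\in\J$ whenever $\theta(y,\bar y)\in\J$ has parameters in $M_\alpha$.
\end{itemize}
For $F=\{\alpha_1<\dots<\alpha_r\}\subseteq C_0$, put $M[i]=M_{\alpha_{i+1}}$ for $0\leq i<r$, $M[r]=M$ and $M[-1]=\emptyset$. So $v_{\alpha_i}\in M[i]\setminus M[i-1]$.

\begin{defn}
An \emph{$F$-array} on a diagram of height $r$, or on $\D_r$, is a family of elementary maps $f_z:M[|z|]\to\C$ such that $f_o$ is the inclusion, $f_z\subseteq f_{z'}$ whenever $z\sqsubseteq z'$, and the elements $w_z=f_z(v_{\alpha_{|z|}})$, for $z\neq o$, satisfy:
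\begin{enumerate}[label=(A\arabic*)]
\item $H(w_{\bar z})$ holds for every link $\bar z$.
\item If $\theta(\bar y,c)\in\J$, $c$ is a tuple from $M[|\nu|]$, and $\bar z$ is a tuple of distinct nodes strictly above $\nu$, then $\neg\theta(w_{\bar z},f_\nu(c))$ holds.
\end{enumerate}
The array is \emph{disjoint} if in addition:
\begin{enumerate}[label=(A\arabic*),start=3]
\item If $a\in M[|z|]\setminus M[|z|-1]$, $a'\in M[|z'|]\setminus M[|z'|-1]$ and $f_z(a)=f_{z'}(a')$, then $z=z'$.
\end{enumerate}
\end{defn}

We view $f_z$ as a tuple indexed by its domain. All these conditions are preserved when Lemma \ref{lem:extract} is applied over a set containing $M[0]$. So, by compactness, to get an indiscernible (disjoint) array on $\D_r$ it is enough to satisfy finitely many of the conditions on each finite diagram.

\begin{lem}\label{lem:array}
For every finite $F\subseteq C_0$ there is an indiscernible $F$-array on $\D_{|F|}$.
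\end{lem}

\begin{proof}
We find an $F$-array on each finite diagram $\Sigma$ by induction on $r=|F|$. For $r=0$, (A2) says only that sentences in $\J$ are false.

Let $r>0$ and let $G$ be the hypergraph on the children of the root. The subtree with root $u\in G$ is a diagram of height $r-1$. Let $\Sigma'$ be the free amalgam of these subtrees over their roots. By induction there is an $(F\setminus\{\alpha_1\})$-array $(f'_z)$ on $\Sigma'$, whose root map is the inclusion of $M[1]$. Let $\bar w$ list its elements $w'_z$, and let $q(y,\bar y)=\tp(v_{\alpha_1}\bar w/M[0])$.

Every $\theta\in q$ is wide. Otherwise $\theta(v_{\alpha_1},\bar y)\in\J$, since $\alpha_1\in C_0$. This formula has parameters in $M[1]$ and holds of $\bar w$, contradicting (A2).

The links of $\Sigma$ which lie over edges of $G$ define a pattern on $(y,\bar y)$: the node $u\in G$ corresponds to $y^{u}$, and a node $z$ strictly above $u$ corresponds to the variable of $\bar y^{u}$ indexed by $z$. By (W1) and compactness, there are realizations $(w_u,\bar w^{u})$ of $q$, for $u\in G$, which satisfy $H$ on these links and are such that no tuple with distinct indices from their concatenation satisfies a formula in $\J$. Let $g_u$ be an automorphism over $M[0]$ taking $v_{\alpha_1}\bar w$ to $w_u\bar w^{u}$. Put $f_u=g_u\restriction M[1]$, and $f_z=g_u\circ f'_z$ for $z$ strictly above $u$. We have just arranged (A1) for links over $G$ and (A2) at the root. The remaining instances are inherited from $(f'_z)$.
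\end{proof}

In such an array, an element outside $M[0]$ may have the same image under all the maps. The next lemma says that at least distinct elements are never confused.

\begin{lem}\label{lem:faithful}
In an indiscernible array on $\D_r$, if $f_z(a)=f_{z'}(a')$, then $a=a'$.
\end{lem}

\begin{proof}
We may assume that $z$ and $z'$ are distinct leaves. Let $\nu=z\wedge z'$. Call a pair of leaves $(z_1,z_2)$ \emph{free} if its meet is $\nu$, the union of the two branches is closed, and on each level above $\nu$ the ancestor of $z_1$ precedes the ancestor of $z_2$. All free pairs have isomorphic closures.

Let $A$ be the closure of $\{z,z'\}$. Freely amalgamate $A$ with a copy of itself over the branch of $z'$, placing each copied node immediately after its original. Let $z''$ be the copy of $z$. Every edge or link of the amalgam lies in one of its two sides, and so meets the union of the branches of $z$ and $z''$ in at most one node. Hence $(z,z'')$ is free. By indiscernibility, $f_{z''}(a)=f_{z'}(a')=f_z(a)$. It follows that $f_{z_1}(a)=f_{z_2}(a)$ for every free pair.

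Now freely amalgamate $A$ with a new branch over the branch of $\nu$, placing the new nodes last. If $z^{*}$ is the new leaf, both $(z,z^{*})$ and $(z',z^{*})$ are free. So $f_{z'}(a)=f_z(a)=f_{z'}(a')$, and $a=a'$.
\end{proof}

To get a disjoint array, we first choose a tree of disjoint tuples inside $M$. We then use a taller array to put links on it.

\begin{lem}\label{lem:disjoint}
There is a club $C_1\subseteq C_0$ such that for every finite $F\subseteq C_1$ there is a disjoint indiscernible $F$-array on $\D_{|F|}$.
\end{lem}

\begin{proof}
Let $\mathfrak M$ be the expansion of $M$ by a sort $(\kappa,<,C_0)$, the function $\alpha\mapsto v_\alpha$, the relation $a\in M_\alpha$, and a predicate for $\{c:\theta(\bar y,c)\in\J\}$ for each parameter-free formula $\theta$. Its language is countable. Let $C_1$ be a club of $\alpha\in C_0$ for which $(M_\alpha,\alpha)$ is an elementary substructure of $\mathfrak M$.

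Fix $F=\{\alpha_1<\dots<\alpha_r\}\subseteq C_1$, with $r>0$, and a finite diagram $\Sigma$ of height $r$. Enlarging $\Sigma$, assume that its maximal nodes have level $r$. For $i\leq r$, fix a finite tuple $a_i$ without repetitions from $M[i]\setminus M[i-1]$, beginning with $v_{\alpha_i}$ if $i\geq1$. Fix $\varphi\in\tp(a_0,\dots,a_r)$ and finitely many formulas in $\J$, each of the form $\theta(\bar y,a_0,\dots,a_i)$. It suffices to find tuples $d_z$ for $z\in\Sigma$, with $d_o=a_0$, such that:
\begin{itemize}
\item the tuples along each maximal branch satisfy $\varphi$;
\item their first entries satisfy (A1), and satisfy (A2) for the chosen formulas;
\item all entries of all the $d_z$ are distinct.
\end{itemize}

Let $\psi_r(u_0,\dots,u_r)$ be the formula of $\mathfrak M$ saying that $\varphi$ holds, that the entries are distinct, and that $\theta(\bar y,u_0,\dots,u_i)\in\J$ for each chosen $\theta$. Let $\psi_{i-1}(u_0,\dots,u_{i-1})$ say that, for unboundedly many $\beta\in C_0$, there is a tuple $u_i$ which begins with $v_\beta$, is disjoint from $M_\beta$, and satisfies $\psi_i(u_0,\dots,u_i)$. Then $\psi_i(a_0,\dots,a_i)$ holds for all $i$, by downward induction. Indeed, if it holds for $i$ but not for $i-1$, elementarity gives a bound below $\alpha_i$ on the relevant $\beta$, whereas $\beta=\alpha_i$ is one of them.

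List the non-root nodes of $\Sigma$ as $z_1,\dots,z_s$, with lower levels first, and put $b_o=a_0$. Recursively choose $\beta_1<\dots<\beta_s$ in $C_0$ and tuples $b_{z_j}$ from $M$ such that:
\begin{itemize}
\item $M_{\beta_j}$ contains $b_o$ and all previously chosen tuples;
\item $b_{z_j}$ begins with $v_{\beta_j}$ and is disjoint from $M_{\beta_j}$;
\item the tuples along the branch of $z_j$ satisfy $\psi_{|z_j|}$.
\end{itemize}
All entries of all the $b_z$ are distinct.

Next we stretch $\Sigma$ to a diagram $\Sigma^{*}$ of height $s$. Replace each non-root node $z$ by a path of nodes $(z,j)$, where $j$ ranges over the indices with $|z_j|=|z|$, and $(z,j)$ has level $j$. The bottom of this path is a child of the top of the path which replaces the parent of $z$; the root is left alone. Transfer each edge of $\Sigma$ to the bottoms of the corresponding paths. Transfer each link by the map $z_j\mapsto(z_j,j)$. Order the levels arbitrarily. The result is a diagram, which we embed in $\D_s$.

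Take an indiscernible $\{\beta_1,\dots,\beta_s\}$-array on $\D_s$ by Lemma \ref{lem:array}. Let $g_z$ be its map at the top of the path replacing $z$, and let $g_o$ be its root map. The domain of $g_z$ contains $b_{z'}$ for all $z'\sqsubseteq z$. Put $d_z=g_z(b_z)$.

The maps $g_z$ are elementary and increase along branches, so each maximal branch satisfies $\varphi$. The first entry of $d_{z_j}$ is $w_{(z_j,j)}$, which gives (A1). For (A2) at $\nu$, the relevant formula $\theta(\bar y,(b_z)_{z\sqsubseteq\nu})$ is in $\J$ and has parameters in the domain of $g_\nu$. Also $(z_j,j)$ is strictly above the top of the path of $\nu$ whenever $z_j$ is strictly above $\nu$. So (A2) for the taller array applies. Finally, the entries of the $d_z$ are distinct by Lemma \ref{lem:faithful}.
\end{proof}

In a disjoint array, each element $e$ in the union of the ranges has a \emph{support} $z(e)$, the unique node such that $e$ is in the range of $f_z$ exactly when $z(e)\sqsubseteq z$.

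\begin{lem}\label{lem:cross}
Let $(f_z)$ be a disjoint indiscernible array on $\D_r$, and let $n\in P$. If an $n$-block of $\C^{\circ}$ lies in the union of the ranges of the $f_z$, then it lies in a single range.
\end{lem}

\begin{proof}
Let $\bar e$ be such a block, and suppose that the supports $z(e_j)$ do not form a chain. Choose $\nu$ of least level such that two different children of $\nu$ each lie below some support. Every support is then comparable with $\nu$. Let $A$ be the closure of the set of supports, and let $G$ be the hypergraph of children of $\nu$ in $A$. Put $\pi(j)=*$ if $z(e_j)\sqsubseteq\nu$. Otherwise let $\pi(j)$ be the member of $G$ below $z(e_j)$. As $n\neq m$, we may take $X\subseteq G$ as in Lemma \ref{lem:sparse}(2).

Let $A_0$ consist of the branch of $\nu$ and all $z\in A$ with $u\sqsubseteq z$ for some $u\in X$. We check that $A_0$ is closed in $A$. Suppose an edge or link has at least $t$ nodes in $A_0$. These are pairwise incomparable, so their meet either lies weakly above a member of $X$ or equals $\nu$. In the first case the edge or link is inside $A_0$. In the second, the underlying edge has at least $t$ points in $X$, so it is contained in $X$, and the same conclusion holds.

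Freely amalgamate $A$ with a copy of itself over $A_0$. By indiscernibility, the copy yields another $n$-block $\bar e'$. By (A3), $e'_j=e_j$ exactly when $\pi(j)\in X\cup\{*\}$. So the two blocks are distinct and agree in at least $t_n$ positions, contradicting (K1).
\end{proof}

\section{Separating the theories}\label{sec:main}

In this section we prove the following theorem and derive its consequences for $\tl$.

\begin{thm}\label{thm:main}
Let $\kappa$ be a regular uncountable cardinal with $2^{\kappa}=\kappa^{+}$. Let $P\subseteq\omega$ and $m\in\omega\setminus P$. Every countable theory $T_*$ interpreting $T_P$ and $T_{\{m\}}$ has a $\kappa$-saturated model in which the interpreted model of $T_P$ is $\kappa^{+}$-saturated, while the interpreted model of $T_{\{m\}}$ is not.
\end{thm}

Saturation passes to reducts, so we may keep the assumptions and notation of Section \ref{sec:arrays}.

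\subsection{Obtaining ideals from indiscernibles}

We use the next lemma both to start the construction and to continue it. Let $C\subseteq\kappa$ be a club. Let $\langle X_\alpha:\alpha<\kappa\rangle$ be an increasing sequence of sets whose union $X$ has size $\kappa$ and contains elements $v_\alpha$ for $\alpha<\kappa$. Suppose that for each finite $F=\{\alpha_1<\dots<\alpha_r\}\subseteq C$ we are given a map $h_F:X\to\C$, elements $w^F_z\in\C$ for the non-root nodes $z\in\D_r$, and a branch $o=s_0\sqsubset s_1\sqsubset\dots\sqsubset s_r$ of $\D_r$, such that:
\begin{enumerate}[label=(\roman*)]
\item $H(w^F_{\bar z})$ holds for every link $\bar z$;
\item $w^F_{s_i}=h_F(v_{\alpha_i})$ for $1\leq i\leq r$;
\item if $1\leq i\leq r$, $A$ is a finite closed set containing $s_{i-1}$, and $g:A\to\D_r$ is an embedding fixing $s_{i-1}$, then $(w^F_z)_{z\in A\setminus\{o\}}$ and $(w^F_{g(z)})_{z\in A\setminus\{o\}}$ have the same type over $h_F(X_{\alpha_i})$.
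\end{enumerate}
Let $\U$ be an ultrafilter on the finite subsets of $C$ which contains $\{F:\alpha\in F\}$ for each $\alpha\in C$. Let $h:X\to\C$ realize the $\U$-limit of the types of the $h_F$, and let $M'$ be the Skolem hull of $h(X)$.

Every formula over $M'$ can be written as $\theta(\bar y,h(c))$ with $c$ a tuple from $X$. For $\alpha\in C$, call it \emph{$\alpha$-wide} if for $\U$-almost all $F$, where $\alpha=\alpha_i$, there is a tuple $\bar z$ of distinct nodes strictly above $s_{i-1}$ such that $\theta(w^F_{\bar z},h_F(c))$ holds. Let $\J'$ be the set of formulas which fail to be $\alpha$-wide for some $\alpha\in C$.

\begin{lem}\label{lem:limit}
If the elements $h(v_\alpha)$ are distinct, then $(M',h(\bar v),\J')$ is an approximation.
\end{lem}

\begin{proof}
An implication between two formulas which holds for $h$ also holds for almost all $h_F$. Dummy variables are harmless, as there are infinitely many nodes above $s_{i-1}$. So $\alpha$-wideness is well defined and is preserved by implication and by permuting variables. The true formula is $\alpha$-wide, the false formula is not, and an $\alpha$-wide disjunction has an $\alpha$-wide disjunct. Moreover, $\alpha'$-wide implies $\alpha$-wide for $\alpha<\alpha'$. Hence $\J'$ is a proper, permutation-invariant ideal.

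For (W2), suppose $\theta(y,\bar y,h(c))$ is not $\alpha$-wide. Take $\beta<\beta'$ in $C$ with $\alpha\leq\beta$. Then $\theta(h(v_\beta),\bar y,h(c))$ is not $\beta'$-wide. Indeed, if $\beta=\alpha_j$ in $F$, then by (ii) we could prefix $s_j$ to any witness $\bar z$, and this would show that $\theta$ is $\alpha$-wide.

For (W1), let $\theta(\bar y,h(c))\notin\J'$, and let $\Pi$ be a pattern on $\bar y$ given by $G$ and $\mathcal B$. It suffices to show that $\theta^{\Pi}$ is $\alpha$-wide for all $\alpha\in C$ such that $c$ lies in $X_\alpha$. Since $\theta$ is $\alpha'$-wide for some $\alpha'>\alpha$, for almost all $F$, with $\alpha=\alpha_i$, it has a witness $\bar z$ strictly above $s_i$. Let $A$ be the closure of $\bar z$ and $s_i$. It consists of $s_0,\dots,s_{i-1}$ and nodes weakly above $s_i$, since the set of all such nodes is closed.

Take copies $A^{u}$ of $A$, for $u\in G$, freely amalgamated over the branch of $s_{i-1}$. Put the hypergraph $G$ on the copies of $s_i$. Identify the copy of $\bar z$ in $A^{u}$ with $\bar y^{u}$, and add the members of $\mathcal B$ as links. Each new edge or link meets each $A^{u}$ in at most one node. So the result is a diagram in which each $A^{u}$ is closed. Embed it in $\D_r$ over the branch of $s_{i-1}$. By (i) and (iii), the copies of $\bar z$ form the required witness for $\theta^{\Pi}$.
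\end{proof}

\begin{lem}\label{lem:base}
There is an approximation $(M,\bar v,\J)$ such that $\{R(x,v_\alpha):\alpha<\kappa\}$ is a consistent type in the interpreted model of $T_{\{m\}}$.
\end{lem}

\begin{proof}
The non-root nodes of $\D_r$, with the links as $m$-blocks and with $R_m$ empty, form a member of $\K_{\{m\}}$. By Lemmas \ref{lem:theory} and \ref{lem:extract}, there is an indiscernible family $(w_z)$ of distinct elements of the interpreted model of $T_{\{m\}}$ such that $H(w_{\bar z})$ holds exactly when $\bar z$ is a link.

Let $C=\kappa$ and $X_\alpha=\{v_\beta:\beta<\alpha\}$, where the $v_\beta$ are formal symbols. For $F$ of size $r$, use this family and any maximal branch $(s_i)$. Put $h_F(v_{\alpha_i})=w_{s_i}$, and send the other symbols to a fixed constant. Then (i)--(iii) hold, and Lemma \ref{lem:limit} gives an approximation.

No link lies in a branch, so no $m$-block lies in the resulting set $\{v_\alpha:\alpha<\kappa\}$. Add to the interpreted model a new point $x$ whose only relations are $R_m(x,v_\alpha)$ for $\alpha<\kappa$. This gives a member of $\K_{\{m\}}$ in which the old model is closed. By Lemma \ref{lem:theory}(2), the type is consistent.
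\end{proof}

\subsection{Realizing a type}

\begin{mainlemma}\label{lem:main}
Let $(M,\bar v,\J)$ be an approximation. Suppose $p(x)$ is either
\begin{enumerate}[label=(\alph*)]
\item a complete $1$-type of $T_P$ over $M^{\circ}$, or
\item a type of $T_*$ over a subset of $M$ of size less than $\kappa$.
\end{enumerate}
Then $p$ is realized in some approximation extending $(M,\bar v,\J)$.
\end{mainlemma}

\begin{proof}
Fix a filtration of $M$ and a club $C_1$ as in Lemma \ref{lem:disjoint}.

\begin{claim}\label{claim:consistent}
There is a club $C\subseteq C_1$ such that, for every finite $F\subseteq C$ and every disjoint indiscernible $F$-array on $\D_{|F|}$, the union of the types $f_z(p)$ over all leaves $z$ is consistent.
\end{claim}

\begin{proof}
In case (b), choose $C$ so that $M_{\min C}$ contains the parameters of $p$. Then $f_z(p)=p$ for all $z$.

In case (a), let $e_0\in\C^{\circ}$ realize $p$, and let $N$ be the closure of $M^{\circ}\cup\{e_0\}$ in $\C^{\circ}$. Then $|N|\leq\kappa$ and $M^{\circ}\leq N$. Choose a filtration $\langle N_\alpha:\alpha<\kappa\rangle$ of $N$ and a club $C\subseteq C_1$ such that, for $\alpha\in C$,
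\[
e_0\in N_\alpha,\qquad N_\alpha\leq N,\qquad N_\alpha\cap M^{\circ}=M_\alpha\cap M^{\circ}.
\]
Fix $F\subseteq C$ and the array, and define $N[i]$ as we defined $M[i]$. Let $D\prec\C^{\circ}$ be a small model containing $f_z(M^{\circ})$ for all leaves $z$.

For each node $z$, define an injection $\hat f_z$ on $N[|z|]$. On elements of $M^{\circ}$ it agrees with $f_z$. It sends $e\in N[i]\setminus(N[i-1]\cup M^{\circ})$ to the formal pair $(z\restriction i,e)$, where $z\restriction i$ is the ancestor of $z$ at level $i$. Let $N^{z}$ be the image of $\hat f_z$, with the transported $L_P$-structure. By (A3), every element $e$ of $\bigcup_zN^{z}$ has a support $z(e)$, such that $e\in N^{z}$ exactly when $z(e)\sqsubseteq z$.

Call $D$ and the $N^{z}$, for leaves $z$, the \emph{pieces}. For leaves $z$ and $z'$ we have
\[
N^{z}\cap N^{z'}=N^{z\wedge z'},\qquad N^{z}\cap D=f_z(M^{\circ}).
\]
So any two pieces induce the same structure on their intersection, and the intersection is closed in both. Let $N^{*}$ be the union of the pieces, with no further relations.

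Each piece $Y$ is closed in $N^{*}$. Indeed, an $n$-block lies in some piece $Y'$. If it has $t_n$ coordinates in $Y$, these belong to $Y\cap Y'\leq Y'$, so the block lies in $Y$. In particular, two $n$-blocks agreeing in $t_n$ positions lie in a common piece, which gives (K1).

For (K2), suppose $\bar b$ is an $n$-block and $R_n(e,b_j)$ holds for all $j$. We show that $e$ and $\bar b$ lie in a common piece, which is impossible. We may assume that they do not all lie in $D$.

Suppose first that $\bar b$ lies in $D$, so $e\notin D$. Each pair $(e,b_j)$ lies in some $N^{z}$. Hence each $b_j$ is in the range of some $f_z$, and $z(b_j)$ is comparable with $z(e)$. By Lemma \ref{lem:cross}, the supports $z(b_j)$ form a chain. So they form a chain together with $z(e)$, and a leaf above this chain gives the required piece.

Suppose now that $\bar b$ does not lie in $D$. Then it lies in some $N^{z}$, and it has more than $k_n-t_n\geq t_n$ coordinates outside $D$. Each of these shares a piece other than $D$ with $e$. So their supports, together with $z(e)$, form a chain. Thus some $N^{z'}$ contains $e$ and at least $t_n$ coordinates of $\bar b$. Being closed, it contains $\bar b$.

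We have shown that $D\leq N^{*}\in\K_P$. By Lemma \ref{lem:theory}(2), we may identify $N^{*}$, over $D$, with a closed subset of $\C^{\circ}$. For each leaf $z$, the map $\hat f_z$ is then an isomorphism between closed sets, so it is elementary for $T_P$ by Lemma \ref{lem:theory}(3). Since $e_0\in N[0]$, the element $\hat f_z(e_0)$ does not depend on $z$. It realizes every $f_z(p)$.
\end{proof}

Let $F\subseteq C$ be finite, of size $r$. By Lemma \ref{lem:disjoint} and the claim, there is an $F$-array on $\D_r$ and an element $e_F$ realizing $f_z(p)$ for every leaf $z$. Applying Lemma \ref{lem:extract} over $M[0]\cup\{e_F\}$, we may assume that the array is indiscernible over $e_F$. Choose a maximal branch $(s_i)_{i\leq r}$. After applying an automorphism of $\C$ to the array and to $e_F$, we may assume that $f_{s_r}$ is the inclusion of $M$. In particular $e_F\models p$.

Let $X_\alpha=M_\alpha\cup\{x\}$, where $x$ is a formal symbol. Let $h_F$ be the identity on $M$, with $h_F(x)=e_F$, and let $w^F_z$ be the elements $w_z$ of the array. Condition (i) is (A1), and (ii) holds by the choice of branch. Condition (iii) follows from indiscernibility over $e_F$, because $f_{s_{i-1}}$ is the inclusion of $M_{\alpha_i}$.

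We may take the limit $h$ to be the identity on $M$. Lemma \ref{lem:limit} then gives an approximation $(M',\bar v,\J')$ with $M\preceq M'$, in which $h(x)$ realizes $p$. Finally, suppose $\theta\in\J$ has parameters in $M_\alpha$, where $\alpha\in C$. For each $F$ with $\alpha=\alpha_i$, apply (A2) at $s_{i-1}$. This shows that $\theta$ is not $\alpha$-wide. Hence $\J\subseteq\J'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct a continuous increasing chain of approximations $(M^{\xi},\bar v,\J^{\xi})$ for $\xi<\kappa^{+}$, starting with the one from Lemma \ref{lem:base}. Over each $M^{\xi}$ there are at most $2^{\kappa}=\kappa^{+}$ types of the two kinds in Main Lemma \ref{lem:main}. So, by the usual bookkeeping, we can realize each of them at some later successor stage. A type of kind (a) is first extended to a complete type over the current model.

Let $M=\bigcup_{\xi<\kappa^{+}}M^{\xi}$. Every subset of $M$ of size at most $\kappa$ lies in some $M^{\xi}$. Hence $M$ is $\kappa$-saturated and $M^{\circ}$ is $\kappa^{+}$-saturated. The type $\{R(x,v_\alpha):\alpha<\kappa\}$ is consistent by Lemma \ref{lem:base}, and it is omitted in every $M^{\xi}$ by Lemma \ref{lem:omit}. So the interpreted model of $T_{\{m\}}$ is not $\kappa^{+}$-saturated.
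\end{proof}

\subsection{The non-simple classes}

The first consequence needs no set-theoretic assumption.

\begin{cor}\label{cor:NSOP1}
Every $T_P$ is NSOP$_1$.
\end{cor}

\begin{proof}
Each formula belongs to a finite sublanguage, so by Lemma \ref{lem:theory}(3) we may assume that $P$ is finite. Then $T_P$ is computably axiomatized, and whether it has SOP$_2$ is an arithmetical statement. We may therefore work in the constructible universe, where GCH holds. There Theorem \ref{thm:main} shows that $T_P$ is not $\tl$-maximal. Now apply Fact \ref{fact:known}(2) and (3).
\end{proof}

\begin{cor}\label{cor:embedding}
Assume that $2^{\kappa}=\kappa^{+}$ for arbitrarily large regular $\kappa$. Let $\sigma$ be $1$ or an infinite cardinal. Then for all $P,Q\subseteq\omega$,
\[
T_P\tl_{\sigma}T_Q\iff P\subseteq Q.
\]
Consequently:
\begin{enumerate}
\item $(\mathcal{P}(\omega),\subseteq)$ embeds into $\tl_{\sigma}$ on the non-simple NSOP$_1$ theories. These theories form exactly $2^{\aleph_0}$ classes, which include infinite ascending chains, infinite descending chains and an antichain of size $2^{\aleph_0}$.
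\item For every nonempty $P$, the theory $T_P$ is strictly above $\Tfeq$.
\end{enumerate}
\end{cor}

\begin{proof}
If $P\subseteq Q$, then $T_P$ is a reduct of $T_Q$, so $T_*=T_Q$ witnesses the relation. If $m\in P\setminus Q$, then $T_{\{m\}}$ is a reduct of $T_P$. By Theorem \ref{thm:main}, $T_P\tl_{\kappa^{+},\sigma}T_Q$ fails for every regular uncountable $\kappa\geq\sigma$ with $2^{\kappa}=\kappa^{+}$.

For (1), restrict to the sets containing $0$, and use Lemma \ref{lem:TP2} and Corollary \ref{cor:NSOP1}. There are only $2^{\aleph_0}$ countable theories up to renaming of symbols.

For (2), Fact \ref{fact:known}(1) gives $\Tfeq\tl_{\sigma}T_P$. Choose $m\in P$ and $n\neq m$. If $T_P\tl_{\sigma}\Tfeq$, then $T_{\{m\}}\tl_{\sigma}\Tfeq\tl_{\sigma}T_{\{n\}}$, a contradiction.
\end{proof}

Under the convention of \cite{Ul18a}, a single regular uncountable $\kappa\geq\sigma$ with $2^{\kappa}=\kappa^{+}$ is enough for the displayed equivalence.

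\section{Final remarks and questions}\label{sec:final}

\subsection{Cardinal arithmetic}

Main Lemma \ref{lem:main} is a theorem of ZFC, but it applies only to models of size $\kappa$, since it uses a filtration. The hypothesis $2^{\kappa}=\kappa^{+}$ lets us realize all the necessary types before the models outgrow this size.

\begin{question}
Is the conclusion of Corollary \ref{cor:embedding} provable in ZFC?
\end{question}

A positive answer would be a step towards the problem, raised in \cite{MS19}, of removing GCH from the characterization of the maximal class.

\subsection{Keisler's order}

The models built here need not be ultrapowers. So our proof shows that certain Keisler reductions cannot be obtained from an interpretation, but it does not show that they fail.

\begin{question}
Is it consistent that the theories $T_{\{n\}}$ are pairwise incomparable in Keisler's order?
\end{question}

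\subsection{The top of NSOP$_1$}

All our examples lie below the single NSOP$_1$ theory $T_{\omega}$.

\begin{question}
Is there a $\tl$-maximum among the countable NSOP$_1$ theories?
\end{question}

\begin{thebibliography}{KRS20}

\bibitem[BC20]{BC20}
Silvia Barbina and Enrique Casanovas.
\newblock Model theory of Steiner triple systems.
\newblock {\em J. Math. Log.}, 20, 2020. arXiv:1805.06767.

\bibitem[Che26]{Ch26}
Artem Chernikov.
\newblock SOP$_2$ = SOP$_3$.
\newblock arXiv:2608.13291, 2026.

\bibitem[CK19]{CK19}
Gabriel Conant and Alex Kruckman.
\newblock Independence in generic incidence structures.
\newblock {\em J. Symb. Log.}, 84, 2019. arXiv:1709.09626.

\bibitem[DS04]{DS04}
Mirna D\v{z}amonja and Saharon Shelah.
\newblock On $\triangleleft^{*}$-maximality.
\newblock {\em Ann. Pure Appl. Logic}, 125:119--158, 2004.

\bibitem[EHN17]{EHN}
David~M. Evans, Jan Hubi\v{c}ka, and Jaroslav Ne\v{s}et\v{r}il.
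\newblock Ramsey properties and extending partial automorphisms for classes of finite structures.
\newblock arXiv:1705.02379, 2017.

\bibitem[KRS20]{KRS}
Itay Kaplan, Nicholas Ramsey, and Saharon Shelah.
\newblock Exact saturation in pseudo-elementary classes for simple and stable theories.
\newblock arXiv preprint, September 2020. Paper no.\ 1197 in Shelah's list.

\bibitem[MS17]{MS17}
Maryanthe Malliaris and Saharon Shelah.
\newblock Model-theoretic applications of cofinality spectrum problems.
\newblock {\em Israel J. Math.}, 220(2):947--1014, 2017.

\bibitem[MS19]{MS19}
Maryanthe Malliaris and Saharon Shelah.
\newblock A new look at interpretability and saturation.
\newblock {\em Ann. Pure Appl. Logic}, 170, 2019. arXiv:1709.04899.

\bibitem[MS21]{MS21}
Maryanthe Malliaris and Saharon Shelah.
\newblock Keisler's order is not simple (and simple theories may not be either).
\newblock {\em Adv. Math.}, 392, 2021. arXiv:1906.10241.

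\bibitem[Mut26]{Mu26}
Scott Mutchnik.
\newblock On NSOP$_2$ theories.
\newblock {\em J. Eur. Math. Soc.}, 28, 2026.

\bibitem[Sco15]{Sc15}
Lynn Scow.
\newblock Indiscernibles, EM-types, and Ramsey classes of trees.
\newblock {\em Notre Dame J. Form. Log.}, 56(3):429--447, 2015.

\bibitem[She96]{Sh96}
Saharon Shelah.
\newblock Toward classifying unstable theories.
\newblock {\em Ann. Pure Appl. Logic}, 80:229--255, 1996.

\bibitem[SU08]{SU08}
Saharon Shelah and Alexander Usvyatsov.
\newblock More on SOP$_1$ and SOP$_2$.
\newblock {\em Ann. Pure Appl. Logic}, 155:16--31, 2008.

\bibitem[Ulr18a]{Ul18a}
Douglas Ulrich.
\newblock Pseudosaturation and the interpretability orders.
\newblock arXiv:1811.05448, 2018.

\bibitem[Ulr18b]{Ul18b}
Douglas Ulrich.
\newblock Cardinal characteristics of models of set theory.
\newblock arXiv:1811.05444, 2018.

\end{thebibliography}

\end{document}
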